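\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Optimal length scales for the sine--Gordon measure]{Optimal length scales for the sine--Gordon measure around topological multi-solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the sine--Gordon measure of degree $Q\neq0$ on $[-L,L]$ at temperature $\eps\to0$, for every rate at which $L\to\infty$. Seong, Shen and Sosoe treated $L=\eps^{-1/2+\eta}$ and asked for the optimal length and for the behavior beyond it. We show that the field carries exactly $|Q|$ solitons if and only if $L\ll\eps^{1/2}e^{8/\eps}$. It concentrates on the multi-soliton manifold in $L^\infty$ if and only if $\log L\ll1/\eps$, and in $L^2$ if and only if $L\ll1/\eps$. The Ornstein--Uhlenbeck fluctuations need no upper bound on $L$. Below the first threshold, the soliton centers are close in total variation to an explicit Toda chain, and they are asymptotically uniform exactly when $L\gg\log\frac1\eps$. At the threshold, the number of kink--antikink pairs has a Bessel law. Above it, the solitons form a Poisson gas and the rescaled field converges to a Brownian bridge.
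\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and implications of the main results}

Let $U(y)=1-\cos y$ and consider the sine--Gordon energy
\[
E(\phi)=\int_\R\Big(\frac12|\phi'|^2+U(\phi)\Big)dx .
\]
A field of finite energy joins two vacua in $2\pi\Z$, and its degree is $Q=(\phi(\infty)-\phi(-\infty))/2\pi$. Since $\phi\mapsto-\phi$ reverses the degree, we take $Q\ge1$ throughout. The kink $m(x)=4\arctan e^x$ has degree $1$ and energy $8$. In degree $Q$ the infimum $8Q$ is approached by widely separated kinks on the multi-soliton manifold
\[
\M_Q=\Big\{\sum_{k=1}^Qm(\cdot-\xi_k):\ \xi_1\le\dots\le\xi_Q\Big\}.
\]
Let $\mathbb B$ be the law of the Brownian bridge with variance $\eps$ per unit length, $\phi(-L)=0$ and $\phi(L)=2\pi Q$, extended by constants to $\R$. The sine--Gordon measure of degree $Q$ is
\begin{equation}\label{gibbs}
\rho(d\phi)=Z^{-1}\exp\Big\{-\frac1\eps\int_{-L}^LU(\phi)\,dx\Big\}\,\mathbb B(d\phi).
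\end{equation}

Seong, Shen and Sosoe \cite{SSS} studied $\rho$ for $L=\eps^{-1/2+\eta}$. Their main theorem says that $\phi$ is a sum of $Q$ separated kinks plus $\sqrt\eps$ times an Ornstein--Uhlenbeck field, with centers distributed as uniform order statistics. In \cite[Section 1.3.4]{SSS} they ask for the optimal length up to which these statements hold, and for what happens beyond it. We answer both questions. The answer involves two scales,
\begin{equation}\label{scales}
\ell=\log\frac1\eps\qquad\text{and}\qquad z=(1+o(1))\,\frac4{\sqrt{\pi\eps}}\,e^{-8/\eps}.
\end{equation}
The fugacity $z=z_\eps$ is defined exactly in \eqref{zdef}. Here is an informal summary of Theorems \ref{T:conc}--\ref{T:gas}.

\begin{theorem}
Fix $Q\ge1$, and let $\eps\to0$ and $L\to\infty$.
\begin{itemize}
\item[(1)] If $zL\to0$, there are exactly $Q$ kinks, and their centers form a Toda chain. The chain is a crystal if $2L-Q\ell\to-\infty$, and a gas of hard rods of length $\ell$ if $2L-Q\ell\to\infty$. The centers are uniform order statistics exactly when $L\gg\ell$.
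\item[(2)] If $zL$ is of order one, a Bessel-distributed number of kink--antikink pairs appears.
\item[(3)] If $zL\to\infty$, kinks and antikinks locally form independent Poisson processes of intensity $z$.
\item[(4)] Whenever $2L-Q\ell\to\infty$, near a given point of the bulk
\[
\phi\approx\text{\rm sum of kinks and antikinks}+\sqrt\eps\cdot\text{\rm Ornstein--Uhlenbeck}.
\]
\end{itemize}
\end{theorem}

We point out three consequences.
\begin{itemize}
\item[(i)] The three theorems of \cite{SSS} have different optimal lengths. Concentration in $L^2$ ends at $1/\eps$, the law of the centers persists up to $\eps^{1/2}e^{8/\eps}$, and the fluctuation theorem has no upper limit once all solitons are subtracted.
\item[(ii)] Uniform concentration is lost before any antikink appears. At $L=e^{\alpha/\eps}$ with $0<\alpha<8$, the field makes rare excursions of a deterministic height from the vacua.
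\item[(iii)] The collision distance is $\log(32/\eps)+O(1)$, and collisions at this distance have probability of order $1/L$.
\end{itemize}

\subsection{Main results}

We read the solitons off the path, so that their number need not be known in advance. Set
\[
\tau_0=-L,\qquad \tau_k=\inf\{x>\tau_{k-1}:|\phi(x)-\phi(\tau_{k-1})|=2\pi\}.
\]
Let $N$ be the number of $k\ge1$ with $\tau_k\le L$. The $k$-th soliton has sign $\sigma_k=(\phi(\tau_k)-\phi(\tau_{k-1}))/2\pi$. Its center $\xi_k$ is the last point before $\tau_k$ at which $\phi=\phi(\tau_{k-1})+\pi\sigma_k$. The associated profile is
\[
\mm=\sum_{k=1}^N\sigma_k\,m(\cdot-\xi_k).
\]
Since $\sum_k\sigma_k=Q$, the event $N=Q$ means that there is no antikink. Unless stated otherwise, $Q$ is fixed, $\eps\to0$ and $L=L_\eps\to\infty$. We write $a\ll b$ for $a/b\to0$.

\begin{theorem}[Concentration]\label{T:conc}\leavevmode
\begin{itemize}
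\item[(i)] $\rho(N=Q)\to1$ if and only if $zL\to0$.
\item[(ii)] Suppose that $zL\to0$ and $\eps\log L\to\alpha\in[0,8]$. Then $\|\phi-\mm\|_{L^\infty}$ and $\dist_{L^\infty}(\phi,\M_Q)$ both converge in probability to $4\arcsin(\sqrt\alpha/4)$. For arbitrary $L\to\infty$, we have $\dist_{L^\infty}(\phi,\M_Q)\to0$ in probability if and only if $\eps\log L\to0$.
\item[(iii)] There is $c=c(Q)>0$ with the following properties. If $\eps L\to0$, then
\begin{equation}\label{ld}
\limsup_{\eps\to0}\eps\log\rho\big(\dist_{L^2}(\phi,\M_Q)\ge\delta\big)\le-c\min(\delta^2,1)\qquad\text{for all }\delta>0.
\end{equation}
If $L\gg\ell$, then $\rho(\dist_{L^2}(\phi,\M_Q)^2\ge c\eps L)\to1$. Hence \eqref{ld} holds if and only if $\eps L\to0$.
\end{itemize}
\end{theorem}

In the next theorem, convergence is in law in $C(\R)$ with the topology of locally uniform convergence.

\begin{theorem}[Fluctuations]\label{T:fluc}
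Suppose that $2L-Q\ell\to\infty$.
\begin{itemize}
\item[(i)] If $\limsup|x_\eps|/L<1$, then $\eps^{-1/2}(\phi-\mm)(x_\eps+\cdot)$ converges to the stationary Ornstein--Uhlenbeck process with covariance $\frac12e^{-|x-y|}$.
\item[(ii)] If also $zL\to0$ and $1\le k\le Q$, then $\eps^{-1/2}(\phi-\mm)(\xi_k+\cdot)$ converges to
\begin{equation}\label{vdef}
v(x)=\sech x\int_0^x\cosh y\,dB_y,
\end{equation}
where $B$ is a two-sided Brownian motion.
\end{itemize}
\end{theorem}

The covariance of $v$ is the Green function of $-\partial_x^2+1-2\sech^2x$ with a Dirichlet condition at $0$. By the next theorem, the hypothesis $2L-Q\ell\to\infty$ says exactly that the kinks are not pinned near deterministic positions. For pinned kinks we determine the profile and the law of the centers, but we do not treat the Gaussian correction to the profile.

Let $\mathcal T$ be the probability measure on $\{-L<\xi_1<\dots<\xi_Q<L\}$ with density proportional to
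\[
\exp\Big\{-\frac1\eps\Big(16e^{-2(\xi_1+L)}+32\sum_{k=1}^{Q-1}e^{-(\xi_{k+1}-\xi_k)}+16e^{-2(L-\xi_Q)}\Big)\Big\}.
\]

\begin{theorem}[Toda law]\label{T:toda}
If $zL\to0$, then $\rho(N=Q)\to1$, and the total variation distance between the law of $(\xi_1,\dots,\xi_Q)$ and $\mathcal T$ tends to $0$. Moreover, the following limits hold in law, jointly in $k$.
\begin{itemize}
\item[(a)] If $2L-Q\ell\to\infty$, then $(\xi_k+L-(k-\frac12)\ell)/(2L-Q\ell)$ converges to the order statistics of $Q$ independent uniform variables on $[0,1]$.
\item[(b)] If $2L-Q\log\frac{32}\eps\to\varkappa\in\R$, then $\xi_k+L-(k-\frac12)\log\frac{32}\eps$ converges to the law on $\R^Q$ with density proportional to
\[
\exp\Big\{-\tfrac12e^{-2y_1}-\sum_{k<Q}e^{-(y_{k+1}-y_k)}-\tfrac12e^{-2(\varkappa-y_Q)}\Big\}.
\]
\item[(c)] If $2L-Q\ell\to-\infty$, then $\sqrt{32/\eps}\,e^{-L/Q}(\xi_k+L-(2k-1)L/Q)$ converges to a centered Gaussian vector with covariance $(j-\frac12)(Q-k+\frac12)/Q$ for $j\le k$.
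\end{itemize}
\end{theorem}

Finally, take two independent Poisson processes of intensity $z$ on $[-L,L]$ and give their points the signs $+$ and $-$. Let $\Pi$ be the law of the resulting signed configuration, conditioned on the signs summing to $Q$. We write $I_Q$ for the modified Bessel function.

\begin{theorem}[Soliton gas]\label{T:gas}\leavevmode
\begin{itemize}
\item[(i)] There are absolute constants $C,\eps_0>0$ such that for all $\eps<\eps_0$, all $L>0$ and all $Q\ge1$,
\[
d_{\rm TV}\big(\mathrm{Law}_\rho(N,\xi,\sigma),\Pi\big)\le C\ell\Big(\frac{Q^2}L+z^2L\Big).
\]
\item[(ii)] The configuration $(\xi_k/L)_{k\le N}$ converges in law to the order statistics of $Q$ independent uniform variables on $[-1,1]$ if and only if $\ell\ll L\ll1/z$. If $2zL\to\lambda\in(0,\infty)$, then
\[
\rho(N=Q+2j)\to\frac{\lambda^{Q+2j}}{j!\,(Q+j)!\,I_Q(2\lambda)},\qquad j\ge0.
\]
\item[(iii)] If $Q\ge2$, $\ell\ll L\ll1/z$ and $y\in\R$, then
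\[
\rho\Big(\min_k(\xi_{k+1}-\xi_k)\le\log\frac{32}\eps+y\Big)=(1+o(1))\frac{Q(Q-1)}{2L}\int_{-\infty}^ye^{-e^{-u}}du .
\]
\item[(iv)] If $zL\to\infty$, then $\phi(-L+2Lu)/(4\pi\sqrt{zL})$, $u\in[0,1]$, converges in law in $C[0,1]$ to the standard Brownian bridge. If $\limsup|x_\eps|/L<1$, the sets $\{z(\xi_k-x_\eps):\sigma_k=\pm1\}$ converge to two independent Poisson processes of intensity $1$ on $\R$.
\end{itemize}
\end{theorem}

\begin{remark}
Our proofs use no result of \cite{SSS}, and our formulation differs from theirs in two places.

First, the rate in \eqref{ld} is truncated. A kink--antikink pair costs energy $16$ but can be arbitrarily far from $\M_Q$ in $L^2$, so the energy gap is quadratic only for bounded distances.

Second, by Theorem \ref{T:conc}(iii), the tube of radius $\sqrt{\eps\ell}$ considered after \cite[Theorem 1.2]{SSS} is too narrow to carry the measure when $L\gg\ell$. Once $\eps L\to\infty$, no tube of fixed radius carries it. We therefore subtract $\mm$ rather than an $L^2$-projection. For $\ell\ll L\ll1/\eps$, Theorem \ref{T:conc} shows that the $L^2$-closest point of $\M_Q$ has centers $\xi_k+o(1)$, so it may replace $\mm$ in Theorem \ref{T:fluc}(i).
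\end{remark}

\subsection{Related literature}

\subsubsection{Sine--Gordon solitons at low temperature}
The dilute gas of kinks, its fugacity, and the repulsion $32e^{-r}$ between two kinks are familiar in physics; see \cite{CKBT,Col,MS}. For the measure \eqref{gibbs}, the closest mathematical work is \cite{SSS}.

\subsubsection{Double-well potentials}
For the Allen--Cahn measure, concentration around one interface was proved by Weber \cite{Web}, and on exponentially long intervals by Otto, Weber and Westdickenberg \cite{OWW}. Bertini, Brassesco and Butt\`a \cite{BBB} found the law of a single $\phi^4$ interface at the critical logarithmic length. Theorem \ref{T:toda}(b) with $Q=1$ is the analogue of their result.

Bertini, Butt\`a and Di Ges\`u \cite{BBD} identified the sharp exponential scale for $\phi^4_1$ and the Poisson limit of the interfaces. Their sharp subcritical estimates assume free boundary conditions and $L\gg\eps^{-2}$, and they note that the argument does not apply to Dirichlet conditions. Shapiro \cite{Sha} proved a Poisson law for the number of instantons in a double well on $\R^n$. The Poisson statements in Theorem \ref{T:gas} are counterparts of these results for infinitely many wells and a fixed degree.

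\subsubsection{Methods}
As in \cite{JMS,BBD}, we use the ground state diffusion. We combine it with last-exit decompositions \cite{Wil} and with the representation of hitting times as sums of exponential variables \cite{Kent}. The point is that the gap between two solitons is exactly such a sum, with Mathieu eigenvalues as rates. This gives a formula for the law of the solitons at every $\eps$ and $L$ (Proposition \ref{P:exact}). It also makes the gap density log-concave, so that weak limits yield local limit theorems. The Toda weight then arises as a Gumbel law, which is known to govern the length of reactive paths \cite{CGLM,Bak}.

\section{Notations and preliminaries}

\subsection{Notations}
From now on we translate $[-L,L]$ to $[0,T]$, where $T=2L$. We put $A=32/\eps$ and $\Psi=\Gamma'/\Gamma$, and we take $\eps$ small. The Laplace transform of $f$ is $\hat f$, and $\cE,\cE_0,\cE_1,\dots$ are independent standard exponential variables. The symbols $O_P$ and $o_P$ denote bounds in probability. We pass to subsequences freely.

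We often use the following form of Scheff\'e's lemma: if two probability measures satisfy $dP'\ge h\,dP$ and $\min(h,1)\to1$ in $P$-probability, then $d_{\rm TV}(P,P')\to0$.

\subsection{The ground state diffusion}
Let $e_*$ be the bottom of the spectrum of $-\frac\eps2\partial_y^2+U/\eps$ on $\R$. Since $U\le y^2/2$, we have $e_*\le\frac12$. Set
\[
H=-\frac\eps2\partial_y^2+\frac U\eps-e_*,
\]
and let $k_t(y,y')$ be the kernel of $e^{-tH}$. Let $\psi>0$ be the even $2\pi$-periodic solution of $H\psi=0$ with $\int_{-\pi}^\pi\psi^2=1$. We denote by $P_y$ the law of
\[
dX=\eps(\psi'/\psi)(X)\,dt+\sqrt\eps\,dB,\qquad X_0=y .
\]
This diffusion is reversible with respect to $\psi^2dy$, and its transition density is $p_t(y,y')=k_t(y,y')\psi(y')/\psi(y)$. By the Feynman--Kac formula, $\rho$ is its bridge from $0$ to $2\pi Q$ in time $T$. We use $\phi$ and $X$ interchangeably. For any stopping time $\theta$,
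\begin{equation}\label{bridge}
d\rho=\frac{p_{T-\theta}(X_\theta,2\pi Q)}{p_T(0,2\pi Q)}\,dP_0\qquad\text{on }\mathcal F_\theta\cap\{\theta<T\}.
\end{equation}
The measure $\rho$ is invariant under the \emph{reflection} $\phi\mapsto2\pi Q-\phi(T-\cdot)$.

\subsection{The Mathieu spectrum}
Consider $H$ on $(-\pi,\pi)$. Let $0<\lambda_0<\lambda_1<\cdots$ be its Dirichlet eigenvalues. Let $e_0(\omega)\le e_1(\omega)\le\cdots$ be its eigenvalues under the Bloch condition $u(\cdot+2\pi)=e^{i\omega}u$. Let $u_1(y,s)$ and $u_2(y,s)$ be the even and odd solutions of $(H+s)u=0$ with $u_1(0,s)=u_2'(0,s)=1$. We use three classical facts.

\emph{Floquet theory} \cite{MW}. The $e_j(\omega)$ are the roots of $u_1(2\pi,-e)=\cos\omega$, and the lowest band is $[0,e_0(\pi)]$. With $\lambda_{-1}=0$,
\begin{gather}
\lambda_{j-1}\le e_j(\omega)\le\lambda_j,\label{inter}\\
u_1(2\pi)=2u_1(\pi)u_2'(\pi)-1,\qquad u_2(2\pi)=2u_2(\pi)u_2'(\pi).\label{half}
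\end{gather}

\emph{Harmonic approximation} \cite{Sim}. For fixed $j$ we have $\lambda_j\to j$ and $e_j(\omega)\to j$. Let $\varphi$ be the normalized ground state for a Bloch condition, or for the Dirichlet condition on $(-2\pi,2\pi)$. Then
\begin{equation}\label{harm}
\sqrt{\pi\eps}\,|\varphi(\sqrt\eps\,y)|^2\to e^{-y^2}\quad\text{locally uniformly.}
\end{equation}
These limits are uniform in $\omega$, since the eigenfunctions localize at $0$.

\emph{The lowest band} \cite{Har}, \cite[(28.8.1)--(28.8.2) with $m=0$, $h=2/\eps$]{DLMF}. We have
\begin{equation}\label{band}
e_*=\tfrac12+O(\eps),\qquad e_0(\pi)=(1+o(1))\,16(\pi\eps)^{-1/2}e^{-8/\eps}.
\end{equation}

Put $\mu_j=e_j(\pi/2)$ and $\mu=\mu_0$. The $\mu_j$ are also the even Dirichlet eigenvalues on $(-2\pi,2\pi)$. Since $U\ge2y^2/\pi^2$ on $[-\pi,\pi]$, comparison with a harmonic oscillator gives $\lambda_j\ge cj$. By \eqref{inter} and $\mu_1\to1$, also $\mu_j\ge cj$. By \eqref{half}, $\lambda_0$ is an antiperiodic eigenvalue, so $\lambda_0=e_0(\pi)$. The functions $u_i(y,\cdot)$ are entire of order $\frac12$, and $u_1(2\pi,0)=1$. Hadamard's theorem therefore gives
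\begin{equation}\label{had}
\begin{gathered}
u_1(2\pi,s)=\prod_{j\ge0}\Big(1+\frac s{\mu_j}\Big),\\
\frac{u_1(\pi,s)}{u_1(\pi,0)}=\prod_{j\ge0}\Big(1+\frac s{\lambda_{2j}}\Big),\qquad
\frac{u_2(\pi,s)}{u_2(\pi,0)}=\prod_{j\ge0}\Big(1+\frac s{\lambda_{2j+1}}\Big).
\end{gathered}
\end{equation}

The constant $32$ comes from the following lemma.

\begin{lemma}\label{L:trace}
Let $M(s)=\sum_{j\ge0}(\mu_j+s)^{-1}$. If $s=s_\eps\ge0$ and $\eps s\to0$, then
\begin{equation}\label{trace}
M(s)=\frac1{\mu+s}+\log A-\Psi(1+s)+o(1).
\end{equation}
If $\eps s$ is bounded away from $0$, then $M(s)=O(1)$. Moreover, uniformly in $\omega$,
\begin{equation}\label{mu}
\mu=(1+o(1))\,8(\pi\eps)^{-1/2}e^{-8/\eps},\qquad e_0(\omega)=(1+o(1))\,\mu(1-\cos\omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $s\ge1$. The integral $\int_0^{2\pi}k_t(y,y)dy$ is the average of $\sum_je^{-te_j(\omega)}$ over $\omega$. By \eqref{inter}, its Laplace transform in $t$ differs from $M(s)$ by at most $1/s$. With a standard Brownian bridge $\beta$ on $[0,t]$,
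\[
e^{-te_*}k_t(y,y)=(2\pi\eps t)^{-1/2}\,\E\exp\Big\{-\frac1\eps\int_0^tU(y+\sqrt\eps\beta_r)dr\Big\}.
\]
Set $\Theta(t)=(2\pi\eps t)^{-1/2}\int_0^{2\pi}e^{-tU/\eps}dy\le C/t$. Then
\[
e^{-t^2/12}\,\Theta(t)\le e^{-te_*}\int_0^{2\pi}k_t(y,y)dy\le\Theta(t).
\]
The upper bound is Jensen's inequality in $r$ together with periodicity. The lower bound is Jensen's inequality for $\E$ together with $U''\le1$. Integrating in $t$, we get
\[
M(s)=\int_0^{2\pi}\frac{dy}{\sqrt{4\sin^2(y/2)+h^2}}+O(1/s),\qquad h^2=2\eps(s-e_*).
\]
The integral is at most $2\pi/h$, and it equals $2\log(8/h)+o(1)$ as $h\to0$. This proves the second claim, and \eqref{trace} when $s\to\infty$.

For bounded $s$ and fixed $s'$, dominated convergence gives
\[
\sum_{j\ge1}\big((\mu_j+s)^{-1}-(\mu_j+s')^{-1}\big)=\Psi(1+s')-\Psi(1+s)+o(1).
\]
Letting $s'\to\infty$ proves \eqref{trace}. In particular $\sum_{j\ge1}\mu_j^{-1}\le C\ell$.

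By \eqref{had}, $e=e_0(\omega)$ now satisfies $1-e/\mu=\cos\omega+O(e\ell)$. Taking $\omega=\pi$ and using \eqref{band} gives the first part of \eqref{mu}. The second part follows from the same equation.
\end{proof}

\section{Structure of the soliton gas}

Under $P_0$ the paths on $[\tau_{k-1},\tau_k]$, translated to start at $0$, are independent and identically distributed. By symmetry the signs are fair and independent of all the times $\tau_k,\xi_k$. We cut each path at its last visit to the starting vacuum, and call the first part a \emph{loop} and the second a \emph{crossing}. Given the sign, the loop and the two halves of the crossing, before and after $\xi_k$, are independent by the last-exit decomposition \cite{Wil}. Under $\rho$ we also call the path on $[\tau_N,T]$ a loop.

Let $f$, $f_-$ and $\zeta$ be the $P_0$-densities of $\tau_1$, $\xi_1$ and $\tau_1-\xi_1$, so that $f=f_-*\zeta$. Let $g(t)$ be the Dirichlet heat kernel of $H$ on $(-2\pi,2\pi)$ at $(0,0)$, and put $f_+=\zeta*g$. The length of a loop has density proportional to $g$. Given its length, a loop is a bridge from $0$ to $0$ conditioned to stay in $(-2\pi,2\pi)$.

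The Dirichlet Green function of $H+s$ on $(-y,y')$, evaluated at $(0,0)$, is
\begin{equation}\label{green}
\frac2\eps\Big(\frac{u_1(y,s)}{u_2(y,s)}+\frac{u_1(y',s)}{u_2(y',s)}\Big)^{-1}.
\end{equation}

\begin{lemma}\label{L:lap}
For some $c_\eps>0$ and all $s\ge0$,
\begin{gather*}
\hat f(s)=\prod_j\frac1{1+s/\mu_j},\qquad \hat\zeta(s)=\prod_j\frac1{1+s/\lambda_{2j+1}},\\
\hat f_-(s)=\prod_j\frac1{1+s/\mu_{2j}}\prod_j\frac{1+s/\lambda_{2j+1}}{1+s/\mu_{2j+1}},\qquad
\hat f_+(s)=c_\eps\big(1+\hat f(s)\big)\prod_j\frac1{1+s/\lambda_{2j}} .
\end{gather*}
\end{lemma}

\begin{proof}
Since $\tau_1$ is the exit time from $(-2\pi,2\pi)$, we have $\hat f(s)=1/u_1(2\pi,s)$. If $\sigma_1=1$, the path after $\xi_1$ is the diffusion from $\pi$ conditioned to reach $2\pi$ before returning to $\pi$. Hence $\hat\zeta(s)=u(2\pi,0)/u(2\pi,s)$, where $u$ solves $(H+s)u=0$ with $u(\pi)=0$ and $u'(\pi)=1$. The Wronskian with $u_2(2\pi-\cdot)$ shows that $u(2\pi,s)=u_2(\pi,s)$. By \eqref{green} and \eqref{half},
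\[
\hat f_+(s)=\frac{u_2(\pi,0)}{u_2(\pi,s)}\cdot\frac{u_2(2\pi,s)}{\eps\,u_1(2\pi,s)}=\frac{u_2(\pi,0)}{\eps\,u_1(\pi,s)}\Big(1+\frac1{u_1(2\pi,s)}\Big).
\]
The formulas now follow from \eqref{had} and $\hat f_-=\hat f/\hat\zeta$.
\end{proof}

Because $\mu_j\le\lambda_j$, each factor $(1+s/\lambda_j)/(1+s/\mu_j)$ is the Laplace transform of a mixture of $\delta_0$ and an exponential law. We now define the fugacity by
\begin{equation}\label{zdef}
z=\frac\mu2\prod_{j\ge1}\Big(1-\frac\mu{\mu_j}\Big)^{-1}=\frac\mu2\big(1+O(\mu\ell)\big).
\end{equation}
By \eqref{mu}, it satisfies \eqref{scales}.

\begin{lemma}\label{L:F}
Let $z_-=z/\hat\zeta(-\mu)=(1+o(1))z$. There is $a=(1+o(1))(\pi\eps)^{-1/2}$ such that
\begin{align*}
f(t)&=2ze^{-\mu t}F(t),& f_-(t)&=2z_-e^{-\mu t}F_-(t),\\
g(t)&=ae^{-\mu t}(1+\gamma(t)),& f_+(t)&=a\,(z/z_-)\,e^{-\mu t}F_+(t),
\end{align*}
with the following properties.
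\begin{itemize}
\item[(i)] $F$ and $F_-$ are distribution functions. We have $F(\log A+y)\to e^{-e^{-y}}$, and $F_-(t)\to1$ if $t-\ell/2\to\infty$.
\item[(ii)] $\gamma$ is nonnegative and decreasing, $\int_0^\infty\gamma\le C$, and $\int_0^\infty(F_+-1)_+\le C$.
\item[(iii)] $\int_0^\infty(|F-1|+|F_--1|+|F_+-1|)\le C\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Factor the exponential law of rate $\mu$ out of $f$ and weight the rest by $e^{\mu t}$. This shows that $F$ is the distribution function of
\[
\eta=\sum_{j\ge1}\frac{\cE_j}{\mu_j-\mu}.
\]
By \eqref{trace}, $\E\eta=\log A-\Psi(1)+o(1)$. Hence $\eta-\log A$ converges in $L^2$ to $-\Psi(1)+\sum_{j\ge1}(\cE_j-1)/j$, which is a standard Gumbel variable.

In the same way, $F_-$ is the distribution function of $\sum_{j\ge1}\cE_j/(\mu_{2j}-\mu)$ plus an independent nonnegative variable. The latter has mean $O(1)$ by \eqref{inter}. The series has mean $\ell/2+O(1)$ and variance $O(1)$.

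Next, $g(t)=\sum_j\varphi_j(0)^2e^{-\mu_jt}$, where the $\varphi_j$ are the even Dirichlet eigenfunctions on $(-2\pi,2\pi)$. Take $a=\varphi_0(0)^2$ and use \eqref{harm}. Since $\mu_j-\mu\ge c(\mu_j+1)$ for $j\ge1$, and $g(t)\le e^{t/2}(2\pi\eps t)^{-1/2}$, we get $\int\gamma\le C\hat g(1)/a\le C$.

Finally, $F_+$ is the convolution of $(1+\gamma)\mathbf 1_{t>0}$ with the probability density proportional to $e^{\mu t}\zeta(t)$, whose mean is at most $C\ell$. The remaining bounds follow.
\end{proof}

Given $n$ centers, write $r_0=\xi_1$, $r_k=\xi_{k+1}-\xi_k$ for $0<k<n$, and $r_n=T-\xi_n$. Let $K_t(k)=e^{-2zt}I_{|k|}(2zt)$. This is the transition function of the walk on $\Z$ that jumps at rate $z$ in each direction.

\begin{proposition}\label{P:exact}
For every $T>0$, $Q\ge1$ and signs with $\sum_{k\le n}\sigma_k=Q$,
\begin{equation}\label{exact}
\rho(N=n,\sigma,d\xi)=\frac{2^{-n}}{p_T(0,2\pi Q)}\,f_-(r_0)\prod_{k=1}^{n-1}f(r_k)\,f_+(r_n)\,d\xi .
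\end{equation}
Equivalently, the law of $(N,\xi,\sigma)$ has density $D/\Pi[D]$ with respect to $\Pi$, where
\[
D=F_-(r_0)\prod_{k=1}^{N-1}F(r_k)\,F_+(r_N).
\]
Moreover,
\begin{equation}\label{pT}
p_T(0,2\pi Q)=a\,e^{(2z-\mu)T}K_T(Q)\,\Pi[D].
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{bridge} at $\theta=\tau_n$. A bridge of length $t$ from a vacuum to itself has no crossing with probability $g(t)/p_t(0,0)$. Integrating out $\tau_1,\dots,\tau_n$ gives \eqref{exact}. By Lemma \ref{L:F}, its right side equals $az^ne^{-\mu T}D\,d\xi/p_T(0,2\pi Q)$. The density of $\Pi$ is $z^ne^{-2zT}/K_T(Q)$, and the other claims follow.
\end{proof}

\section{Proof of Theorem \ref{T:toda} (Toda law)}\label{S:toda}

Assume that $T\to\infty$ and $zT\to0$. We tilt the gaps exponentially, so that the constraint $\sum r_k=T$ becomes typical.

\emph{Step 1: choice of the tilt.} Since $M(0)\ge1/\mu\gg T$, there is a unique $s>0$ with
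\begin{equation}\label{tilt}
QM(s)=T .
\end{equation}
From $\mu+s\ge Q/T$ we get $s/\mu\to\infty$, and hence $s/\lambda_0\to\infty$. Lemma \ref{L:trace} gives $\eps s\to0$ and
\begin{equation}\label{sT}
T/Q-\log A=-\Psi(s)+o(1+1/s).
\end{equation}
Thus cases (a), (b) and (c) of the theorem correspond to $s\to0$, $s\to s_\infty\in(0,\infty)$ and $s\to\infty$. Every subsequence has a further subsequence in one of these cases.

Let $f_0^s,\dots,f_Q^s$ be the probability densities obtained by multiplying $f_-,f,\dots,f,f_+$ by $e^{-st}$ and normalizing. Let $Y_0,\dots,Y_Q$ be independent with these densities. By \eqref{exact}, given $N=Q$ the gaps have the law of $(Y_k)$ conditioned on $\sum Y_k=T$. By Lemma \ref{L:lap}, in law,
\[
Y_0=\sum_j\frac{\cE_j}{\mu_{2j}+s}+R_0,\qquad Y_k=\sum_j\frac{\cE_j}{\mu_j+s}\quad(0<k<Q),\qquad Y_Q=\sum_j\frac{\cE_j}{\lambda_{2j}+s}+R_Q .
\]
The remainders are nonnegative and independent of the series. We have $R_Q\ne0$ with probability at most $\hat f(s)\le\mu/(\mu+s)\to0$. Also
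\begin{equation}\label{rem}
\E R_0\le\sum_{j\ge0}\Big(\frac1{\mu_j+s}-\frac1{\lambda_j+s}\Big)\le\min\{1/s,\,o(1)\}.
\end{equation}
Indeed, each term tends to $0$, and by \eqref{inter} the terms with $j\ge J$ sum to at most $1/(\mu_J+s)$.

\emph{Step 2: weak limits.} Let $G_s$ denote a Gamma variable of shape $s$. With the scale $w$ and the centering $b$ shown below, we claim the following limits in law:
\[
\begin{array}{c|cc|cc}
 & w & b & (Y_k-b)/w,\ \ 0<k<Q & (Y_k-b/2)/w,\ \ k=0,Q\\ \hline
\text{(a)} & 1/s & \log A & \cE & \cE\\
\text{(b)} & 1 & \log A & -\log G_{s_\infty} & -\frac12\log(2G_{s_\infty/2})\\
\text{(c)} & s^{-1/2} & T/Q & \mathcal N(0,1) & \mathcal N(0,\frac12)
\end{array}
\]
In all cases $R_0$ and $R_Q$ are $o_P(w)$. By \eqref{rem}, both boundary series have mean
\begin{equation}\label{mean}
\frac12M(s)+\frac12\sum_j\frac{(-1)^j}{\mu_j+s}+o(w).
\end{equation}

In case (a), the term $j=0$ of each series gives the limit. The other terms have total variance $O(1)$ and total mean $b+O(1)$ or $b/2+O(1)$, respectively.

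In case (b), the centered series converge in $L^2$. We identify the limits from the identity in law
\[
-\log G_s=-\Psi(s)+\sum_{j\ge0}\frac{\cE_j-1}{j+s},
\]
which is the product formula for $\Gamma$. The means agree by \eqref{trace}, \eqref{mean} and
\[
-\Psi(s)+\sum_{j\ge0}\frac{(-1)^j}{j+s}=-\Psi(s/2)-\log2 .
\]

In case (c), \eqref{trace} gives $M(s)-M(ts)\to\log t$ for every $t>0$. Since $-M'$ is monotone, the variance $-M'(s)$ of the bulk series is $(1+o(1))/s$. By \eqref{inter}, the boundary series have half this variance, up to $O(s^{-2})$. Their means are $b/2+o(w)$ by \eqref{mean}. Every coefficient is at most $1/s=o(w)$, so Lyapunov's theorem applies.

Now let $\tilde s=s$ in cases (a) and (b). In case (c) let $\tilde s=Ae^{-T/Q}$, so that $\tilde s/s\to1$ by \eqref{sT}. The gaps under $\mathcal T$ are independent variables conditioned on summing to $T$, with densities $\tilde f_k$ on $r>0$ proportional to
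\[
e^{-\tilde sr-Ae^{-r}}\quad(0<k<Q),\qquad e^{-\tilde sr-\frac A2e^{-2r}}\quad(k=0,Q).
\]
On all of $\R$ these are the laws of $\log A-\log G_{\tilde s}$ and $\frac12\log A-\frac12\log(2G_{\tilde s/2})$. The restriction to $r>0$ removes mass at most $\tilde s/A\to0$. So these variables also have the limits in the table.

\emph{Step 3: local limits.} A convergent sum of independent exponential variables has a log-concave density, and the $\tilde f_k$ are log-concave. A log-concave density is bounded by the reciprocal of its standard deviation. If log-concave densities converge weakly to a density, they converge in $L^1$ \cite[Proposition 2]{CS}. Boundedness and $L^1$-convergence are preserved when we add an independent variable that tends to $0$ in probability.

The rescaled densities in the table are therefore uniformly bounded and converge in $L^1$. Since there are $Q+1\ge2$ of them, their convolution converges uniformly. The rescaled constraint $(T-Qb)/w$ tends to $Q$, $-Q\Psi(s_\infty)$ and $0$ in the three cases. At that point the limiting convolution is continuous and positive. Consequently
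\begin{equation}\label{llt}
\|f_k^s\|_\infty+\|\tilde f_k\|_\infty\le\frac Cw,\qquad\|f_k^s-\tilde f_k\|_1\to0,\qquad(f_0^s*\dots*f_Q^s)(T)\ge\frac cw .
\end{equation}
Replace the factors $f_k^s$ by $\tilde f_k$ one at a time, each time bounding one of the other factors by $C/w$. This shows that $\prod f_k^s(r_k)$ and $\prod\tilde f_k(r_k)$ differ by $o(1/w)$ in $L^1$ of the hyperplane $\sum r_k=T$. Hence the law of the centers given $N=Q$ is at total variation distance $o(1)$ from $\mathcal T$. The same argument, applied to the limiting densities in the table, gives (a), (b) and (c).

\emph{Step 4: absence of antikinks.} Tilt \eqref{exact} in the same way for $n>Q$. There are at most $2^n$ sign sequences, and the convolution of the tilted densities is at most $C/w$. By \eqref{llt},
\[
\frac{\rho(N>Q)}{\rho(N=Q)}\le C2^Q\sum_{n>Q}\hat f(s)^{n-Q}\to0 .
\]
This proves Theorem \ref{T:toda}.\qed

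\medskip
On $\{N=Q\}$ the centers cut the path into $Q+1$ \emph{pieces}. Each piece consists of a loop and one or two halves of crossings. Given the centers, the pieces are independent. We define the \emph{free law} of a piece by taking its loop and half-crossings independent, each with its $P_0$-law weighted by $e^{-s\cdot\text{length}}$. Under the free law the $k$-th piece has length $Y_k$, and given its length it has the same law as under $\rho(\cdot\,|N=Q)$. By \eqref{llt}, the density of $r_k$ under $\rho(\cdot\,|N=Q)$ is at most $Cf_k^s$. This gives the following.

\begin{corollary}\label{C:free}
Under $\rho(\cdot\,|N=Q)$, the law of each piece is at most $C$ times its free law.
\end{corollary}

\section{Proof of Theorem \ref{T:gas} (soliton gas)}

\subsection{Proof of parts (i)--(iii)}
Since $0\le F,F_-\le1$,
\[
|D-1|\le(1-F_-(r_0))+\sum_{k=1}^{N-1}(1-F(r_k))+|F_+(r_N)-1| .
\]
Under $\Pi(\cdot\,|N=n)$ the points are uniform, so each of the $n+1$ gaps has density at most $n/T$. The number $j$ of negative points has weights $(zT)^{Q+2j}/(j!(Q+j)!)$. Hence $\Pi[j(Q+j)]=(zT)^2$ and $\Pi[N^2]=Q^2+4z^2T^2$. By Lemma \ref{L:F}(iii),
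\begin{equation}\label{D}
\Pi|D-1|\le C\ell\,\frac{\Pi[N(N+1)]}T\le C\ell\Big(\frac{Q^2}T+z^2T\Big).
\end{equation}
By Proposition \ref{P:exact}, the total variation distance is at most $\Pi|D-1|$. This proves (i). The Bessel law and the sufficiency in (ii) follow at once.

We turn to necessity in (ii). If $T=O(\ell)$ along a subsequence, Theorem \ref{T:toda} gives $r_0\ge\frac13\min(\ell,T/Q)\ge cT$ with probability tending to $1$. This excludes the uniform law. If $zT\not\to0$, then $\rho(N=Q)\not\to1$, by the Bessel law or by part (iv) below.

For (iii), let $d=\log A+y$. The $L^2$-convergence of $\eta-\log A$ in Lemma \ref{L:F} gives
\[
\int_0^dF=\E(d-\eta)_+\to\int_{-\infty}^ye^{-e^{-u}}du .
\]
Under $\Pi(\cdot\,|N=n)$, an inner gap $r_k$ has density $\frac nT(1-r/T)^{n-1}$. Given $r_k=r$, the other gaps are those of $n-1$ uniform points in an interval of length $T-r$. Arguing as for \eqref{D}, we get
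\[
\Pi[D;\,r_k\le d\,|\,N=n]=\frac nT\big(1+O(n^2\ell/T)\big)\int_0^dF .
\]
Likewise, the event that two given inner gaps are at most $d$ contributes $O(n^3/T^2)$. Since $zT\to0$, we have $\Pi[D]\to1$, and all $\Pi$-moments of $N$ tend to those of the constant $Q$. Bonferroni's inequalities give (iii).

\subsection{Local equilibrium}

\begin{lemma}\label{L:kernel}
If $t\gg\ell$ and $|k|=O(1+\sqrt{zt})$, then $p_t(0,2\pi k)=(1+o(1))(\pi\eps)^{-1/2}K_t(k)$.
\end{lemma}

\begin{proof}
If $zt$ is bounded, use \eqref{pT}, \eqref{D} and \eqref{zdef}. These formulas remain valid for $k=0$ if we set $D=1+\gamma(t)$ on $\{N=0\}$. This adds an error $\gamma(t)\le C/t$.

If $zt\to\infty$, let $\varphi_{j,\omega}$ be the Bloch eigenfunctions and write
\[
p_t(0,2\pi k)=\frac1{2\pi}\int_{-\pi}^\pi e^{ik\omega}\sum_j|\varphi_{j,\omega}(0)|^2e^{-te_j(\omega)}d\omega .
\]
The terms $j\ge1$ contribute at most $e^{-(t-1)/2}k_1(0,0)\le C\eps^{-1/2}e^{-t/2}$. For $j=0$, use \eqref{harm} and \eqref{mu}, rescale $\omega$ by $\sqrt{zt}$, and apply dominated convergence. This gives
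\[
\sqrt{\pi\eps}\,p_t(0,2\pi k)=(4\pi zt)^{-1/2}\big(e^{-k^2/(4zt)}+o(1)\big).
\]
By the local central limit theorem, $K_t(k)$ has the same asymptotics.
\end{proof}

Let $\bar P$ be the two-sided stationary law of $X$ with one-point measure $\psi^2dy$. It is a probability measure on paths modulo addition of constants in $2\pi\Z$. Under $\bar P$ the centers form a stationary renewal process with gap density $f$, intensity $1/M(0)\le\mu$, and independent fair signs.

Fix $R$, choose the representative with $X_{-R}\in(-\pi,\pi]$, and put $V=X/\sqrt\eps$. By \eqref{harm} and \eqref{band}, the density of $V|_{[-R,R]}$ with respect to Wiener measure with Lebesgue initial law converges pointwise to
\[
\pi^{-1/2}\exp\Big\{R-\tfrac12V_{-R}^2-\tfrac12V_R^2-\tfrac12\int_{-R}^RV^2\Big\}.
\]
This is the density of the stationary Ornstein--Uhlenbeck process. Therefore
\begin{equation}\label{statOU}
V\text{ converges under $\bar P$ to the Ornstein--Uhlenbeck process.}
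\end{equation}

\begin{proposition}\label{P:loc}
Let $T\gg\ell$, and let $[x_1,x_2]\subset[cT,(1-c)T]$ with $x_2-x_1=o(T)$. Let $\theta_-$ be the last visit to $2\pi\Z$ before $x_1$, and $\theta_+$ the first visit after $x_2$. Then the laws of the path on $[\theta_-,\theta_+]$ under $\rho$ and $\bar P$, modulo $2\pi\Z$, are at total variation distance $o(1)$.
\end{proposition}

\begin{proof}
By reversibility, the law of the path on $[x_1,x_2]$ under $\rho$ has density
\[
\frac{p_{x_1}(X_{x_1},0)\,p_{T-x_2}(X_{x_2},2\pi Q)}{\psi(0)^2\,p_T(0,2\pi Q)}
\]
with respect to the stationary measure on real-valued paths. Apply the strong Markov property forward at $\theta_+$ and backward at $\theta_-$, and sum over the representatives. Put $J=(X_{\theta_+}-X_{\theta_-})/2\pi$, $t_1=\theta_-$ and $t_2=T-\theta_+$. On $\{t_1,t_2>0\}$, the density of $\rho$ with respect to $\bar P$ is
\[
h=\frac{\sum_kp_{t_1}(0,2\pi k)\,p_{t_2}(0,2\pi(Q-J-k))}{\psi(0)^2\,p_T(0,2\pi Q)} .
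\]
Under $\bar P$, \eqref{statOU} shows that $x_1-\theta_-$ and $\theta_+-x_2$ are $O_P(1)$. Hence $(t_1+t_2)/T\to1$, and $[\theta_-,\theta_+]$ contains $o_P(zT)$ centers. As their signs are fair, $J^2=o_P(zT)$. In particular $J=0$ with high probability if $zT$ is bounded. It follows that
\[
\sum_kK_{t_1}(k)K_{t_2}(Q-J-k)=K_{t_1+t_2}(Q-J)=(1+o_P(1))K_T(Q).
\]
For $R$ large, the terms with $|k|>R(1+\sqrt{zT})$ form an arbitrarily small fraction of this sum. This follows from the formula for $\Pi[N^2]$ if $zT$ is bounded, and from the local central limit theorem if $zT\to\infty$. Lemma \ref{L:kernel} applies to the other terms and to the denominator. Since $\sqrt{\pi\eps}\,\psi(0)^2\to1$, we get $h\ge1-o_P(1)$, and Scheff\'e's lemma concludes.
\end{proof}

\subsection{Proof of part (iv)}
Let $zT\to\infty$. Since $2z\tau_1$ converges to $\cE$ in law and in mean, the rescaled stationary renewal process converges to a Poisson process of intensity $2$ with fair signs. Proposition \ref{P:loc}, applied to windows of length $R/z$, gives the Poisson limit under $\rho$.

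Put $W_u=X_{uT}/(2\pi\sqrt{2zT})$. The path $X$ stays within $2\pi$ of the simple random walk $X_{\tau_k}$. The variables $2z(\tau_k-\tau_{k-1})$ have mean $1+o(1)$ and bounded variance. By Donsker's theorem, $W$ converges under $P_0$ to a Brownian motion $B$.

Fix $u_0<1$ and let $\theta$ be the first $\tau_k$ after $u_0T$. By Lemma \ref{L:kernel}, the density \eqref{bridge} converges, jointly with $W$, to
\[
(1-u_0)^{-1/2}\exp\{-B_{u_0}^2/(2(1-u_0))\}.
\]
This limit has mean one, so the densities are uniformly integrable. Hence under $\rho$ the process $W$ converges on $[0,u_0]$ to the Brownian bridge. The reflection gives tightness on $[\frac12,1]$.\qed

\section{Proof of Theorem \ref{T:conc}(i)--(ii) (uniform concentration)}\label{S:sup}

Part (i) follows from Theorems \ref{T:toda} and \ref{T:gas}. For (ii), assume $zT\to0$ and $\eps\log T\to\alpha$, and let $s$ be given by \eqref{tilt}. By Corollary \ref{C:free}, it is enough to study loops and crossings under the free law.

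If $u>0$ solves $(H+s)u=0$, then $q=\eps u'/u$ solves the Riccati equation
\begin{equation}\label{ric}
\eps q'=G-q^2,\qquad G(y)=4\sin^2(y/2)+2\eps(s-e_*).
\end{equation}
Here $G\ge-\eps$, and $G\to4\sin^2(y/2)$ uniformly. With $y_1=\frac32\sqrt\eps$, we have $G>0$ on $[y_1,2\pi-y_1]$. Let $y_\eps$ lie in this interval and tend to $y_0$. Comparison with constant-coefficient Riccati equations gives two facts.
\begin{itemize}
\item[(R1)] If $q(y_\eps)\ge0$, then $q\ge0$ on $[y_\eps,2\pi-y_1]$, and $q\to2\sin(y/2)$ locally uniformly on $(y_0,2\pi)$.
\item[(R2)] If $q(y_\eps)\le0$, then $q\to-2\sin(y/2)$ locally uniformly on $(0,y_0)$.
\end{itemize}
Indeed, where $G\ge c>0$, every nonnegative solution enters any fixed neighborhood of $\sqrt G$ within distance $O(\eps)$ and stays there. Fact (R2) is the same statement with $y$ reversed.

\begin{lemma}\label{L:cross}
Under the free law, a crossing from $0$ to $2\pi$ with center $\xi$ satisfies $\sup|X-m(\cdot-\xi)|\to0$ in probability. Its first and last visits to $\pi$ differ by $O_P(\eps)$.
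\end{lemma}

\begin{proof}
The crossing is the Doob transform by $u_2(\cdot,s)$. That is, it solves $dX=q(X)dt+\sqrt\eps\,dB$ with $q=\eps u_2'/u_2$, started at $0$ and stopped at $2\pi$. Since $q(0+)=\infty$ and $G\ge-\eps$, comparison in \eqref{ric} gives $q(y_1)\ge\sqrt\eps\cot\frac32>0$. By (R1), $q\to2\sin(y/2)$ locally uniformly on $(0,2\pi)$. The same comparison gives $q\ge-\sqrt\eps\tan\frac32$ on $[2\pi-y_1,2\pi]$.

Fix a small $\delta>0$. Before hitting $\delta$, the path lies in $[0,\delta]$. From then until it hits $2\pi-\delta$, Gronwall's inequality shows that it follows the equation $m'=2\sin(m/2)$ up to $o_P(1)$. It then returns to $2\pi-2\delta$ before reaching $2\pi$ with probability
\[
\int_{2\pi-\delta}^{2\pi}u_2^{-2}\,dy\Big/\int_{2\pi-2\delta}^{2\pi}u_2^{-2}\,dy ,
\]
which tends to $0$ by the bounds on $q$. This proves the first claim. The second follows because $q\ge1$ near $\pi$, and the last zero of $t+\sqrt\eps B_t$ is $O_P(\eps)$.
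\end{proof}

\begin{lemma}\label{L:loop}
Under the free law of a loop at $0$, both $\max X$ and $-\min X$ converge in probability to $y_*=4\arcsin(\sqrt\alpha/4)$.
\end{lemma}

\begin{proof}
By \eqref{green}, the distribution function of $\max|X|$ is proportional to $u_2/u_1$. Since $(u_2/u_1)'=u_1^{-2}$, its density on $(0,2\pi)$ is proportional to $u_1(y,s)^{-2}$.

Let $q=\eps u_1'/u_1$. Comparison in \eqref{ric} gives $\eps\psi'/\psi\le q\le3$ on $[0,2\pi]$. Evaluating the Riccati equation for $\eps\psi'/\psi$ at an extremum gives $|\eps\psi'/\psi|\le2$. Let $y_\eps$ be the first point of $[y_1,\pi]$ at which $q\ge0$. It exists because $\psi'(\pi)=0$. Pass to a subsequence with $y_\eps\to y_0$, and put $S(y)=8\sin^2(y/4)$. By (R1) and (R2),
\[
\eps\log u_1(y,s)\to|S(y)-S(y_0)|-S(y_0)\quad\text{uniformly on }[0,2\pi].
\]
Hence $\max|X|\to y_0$ in probability.

We now identify $y_0$. If $s>1$, then $G>0$ everywhere, so $y_0=0$. In this case $T\le QM(1)=O(\ell)$, so $\alpha=0$. If $s\le1$, then \eqref{had} gives $u_1(2\pi,s)=(1+s/\mu)e^{O(\ell)}$, and \eqref{sT} gives $\eps\log(1/s)\to\alpha$. Thus $8-2S(y_0)=8-\alpha$. In both cases $y_0=y_*$.

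Finally, \eqref{green} shows that the probability of $\{\min X>-y\}$ is at most twice that of $\{\max|X|<y\}$. The same holds for $\{\max X<y\}$.
\end{proof}

By Lemma \ref{L:cross}, the lengths of all half-crossings tend to infinity in probability. Therefore $\mm$ is within $o_P(1)$ of the corresponding vacuum on each loop and outside $[0,T]$. On each crossing it is within $o_P(1)$ of $\phi$. Lemma \ref{L:loop} now gives $\|\phi-\mm\|_\infty\to y_*$. Every element of $\M_Q$ is positive, while the first loop reaches $-y_*+o_P(1)$. Hence $\dist_{L^\infty}(\phi,\M_Q)\to y_*$ as well.

If $zT$ is bounded away from $0$, then by Theorem \ref{T:gas} an antikink is present with probability bounded away from $0$. A path that drops by $2\pi$ is at distance at least $\pi$ from every increasing function. This completes the proof of (ii).\qed

\section{Proof of Theorem \ref{T:fluc} (fluctuations)}

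\subsection{Part (i) when $T\gg\ell$}
Apply Proposition \ref{P:loc} to the window of radius $\sqrt{T\ell}$ around $x_\eps$. Let $n(u)=\sum_{\xi_k\le u}\sigma_k$. Whenever $\phi(u)\in2\pi\Z$, we have $\phi(u)=2\pi n(u)$. With high probability a bounded window around $x_\eps$ contains no center. By \eqref{statOU}, $\eps^{-1/2}(\phi(x_\eps+\cdot)-2\pi n(x_\eps))$ therefore converges to the Ornstein--Uhlenbeck process.

It remains to compare $\mm$ with $2\pi n(x_\eps)$. Since $\mm=m'*n$, for $|x|\le R$ we have
\[
|\mm(x_\eps+x)-2\pi n(x_\eps)|\le C_R\int_\R e^{-|u|}\,|n(x_\eps+u)-n(x_\eps)|\,du .
\]
The part $|u|\le\sqrt{T\ell}$ has $\bar P$-mean at most $C\mu=o(\sqrt\eps)$. By Theorem \ref{T:gas}(i) and (iv), $\sup|n|=O_P(1+\sqrt{zT})$ under $\rho$. The remaining part is therefore $O_P(\sqrt Te^{-\sqrt{T\ell}})=o_P(\sqrt\eps)$.

\subsection{The field behind a kink}
When $T=O(\ell)$, the point $x_\eps$ may lie in the tail of a kink, and that tail must be resolved to order $\sqrt\eps$. In the next lemma we condition on $N=Q$ and on deterministic values of the centers.

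\begin{lemma}\label{L:tail}
Let $1\le k\le Q$ and $t_\eps=O(\ell)$, and put $t'=\max(t_\eps,\ell/2)$. If $k<Q$, assume that $r_k-t'-\ell/2\to\infty$. If $k=Q$, assume that $r_Q-t'\to\infty$ and $\limsup F_+(r_Q)\le1$. Then $\phi$ can be coupled with the process $v$ of \eqref{vdef} so that
\[
\sup_{0\le t\le t_\eps}\big|\eps^{-1/2}\big(\phi(\xi_k+t)-2\pi(k-1)-m(t)\big)-v(t)\big|\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
The function $\psi_*(y)=e^{-8\sin^2(y/4)/\eps}/\cos(y/4)$ satisfies
\begin{equation}\label{wkb}
\frac{H\psi_*}{\psi_*}=\frac12-e_*-\frac\eps{32}\Big(1+2\tan^2\frac y4\Big)=O(\eps),\qquad|y|\le\frac{3\pi}2 .
\end{equation}
Let $X^*$ be the diffusion with noise $\sqrt\eps\,dB$ and drift
\[
\eps\psi_*'/\psi_*=-2\sin(y/2)+\tfrac\eps4\tan(y/4),
\]
extended by constants outside $[-\frac{3\pi}2,\frac{3\pi}2]$, and started at $-\pi$. Since $\cos(m/2)=-\tanh$, the process $V=\eps^{-1/2}(X^*+2\pi-m)$ solves
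\[
dV=\big(-V\tanh t+O(\sqrt\eps(1+V^2))\big)dt+dB,\qquad V_0=0,
\]
while $X^*$ stays in that interval. The process $v$ solves the same equation without the error term. By variation of constants, $\sup_{t\le C\ell}|V-v|\to0$ in probability for every $C$.

The last visit of $X^*$ to $-\pi$ before its first zero occurs at time $O_P(\eps)$. The same approximation therefore holds for the path after that visit, whose law we call $P'_*$. Let $\theta$ be the first zero after $t'$. For $t\ge\ell/2$ we have $|m(t)-2\pi|\le4\sqrt\eps$. Hence under $P_*'$ we have $\theta=t'+O_P(1)$, and with high probability the path stays in $[-\pi,\pi]$ up to $\theta$.

Let $P'$ be the corresponding law for the ground state diffusion. It starts at $-\pi$ and is conditioned to reach $0$ before returning to $-\pi$. Let $\theta_0$ be the first zero. By Girsanov's theorem and \eqref{wkb}, the density $dP'/dP'_*$ up to $\theta_0$ is a constant times $e^{O(\eps\theta_0)}$. Under both laws $\theta_0=O_P(\ell)$; under $P'$ this is because $\theta_0$ has density $\zeta$. So the constant tends to $1$. Between $\theta_0$ and $\theta$ the path goes from $0$ to $0$, and on the event above the density is $e^{O(\eps\theta)}$. Thus $d_{\rm TV}(P',P'_*)\to0$ on $\mathcal F_\theta$.

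Finally, on the same event, the conditional law of $\phi(\xi_k+\cdot)-2\pi k$ up to $\theta$ has the following density with respect to $P'$:
\[
\frac{f_-(r_k-\theta)}{f(r_k)}\ge\frac{z_-}zF_-(r_k-\theta)\quad(k<Q),\qquad
\frac{g(r_Q-\theta)}{f_+(r_Q)}\ge\frac{z_-}z\frac{\mathbf 1_{\theta<r_Q}}{F_+(r_Q)}\quad(k=Q).
\]
By Lemma \ref{L:F} and the hypotheses, both are at least $1-o_P(1)$. Scheff\'e's lemma concludes.
\end{proof}

\subsection{Completion of the proof}
Suppose that $zT\to0$ and $T-Q\ell\to\infty$. By Theorem \ref{T:toda}(a), the inner gaps exceed $\ell$, and the two boundary gaps exceed $\ell/2$, by amounts that tend to infinity in probability. By \eqref{llt}, the density of $r_Q$ is at most $Cs\to0$. Lemma \ref{L:F}(ii) then gives $F_+(r_Q)\le1+o_P(1)$.

The reflection maps crossings to crossings and exchanges first and last visits to the middle level. By Lemma \ref{L:cross} and Corollary \ref{C:free}, this exchange moves the centers and $\mm$ by $O_P(\eps)$, which is negligible at scale $\sqrt\eps$.

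For part (ii), apply Lemma \ref{L:tail} with $t_\eps=R$. The other kinks contribute $O(\eps)$ to $\mm$ near $\xi_k$, apart from a constant in $2\pi\Z$. This gives the limit to the right of $\xi_k$, conditionally on the centers. The reflection gives the limit to the left. The two sides are conditionally independent given the centers, so they are independent in the limit.

For part (i), only the case $T=O(\ell)$ remains. By Theorem \ref{T:toda}(a), the distance $d$ from $x_\eps$ to the nearest center $\xi_k$ tends to infinity in probability, and near-ties for the nearest center have vanishing probability. Suppose that $\xi_k<x_\eps$. If $k<Q$, then $d\le r_k/2$. If $k=Q$, then $r_Q-d=T-x_\eps\to\infty$. So Lemma \ref{L:tail} applies with $t_\eps=d+R$.

The distance from $x_\eps$ to any other center exceeds $\ell/2$ by a diverging amount, so the other tails are $o_P(\sqrt\eps)$. As $d\to\infty$, the process $v(d+\cdot)$ converges to the stationary Ornstein--Uhlenbeck process. The case $\xi_k>x_\eps$ follows by reflection.\qed

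\section{Proof of Theorem \ref{T:conc}(iii) (concentration in $L^2$)}

We start with an energy gap. The reduction to degree one is taken from \cite[Lemma 3.7]{SSS}.

\begin{lemma}\label{L:gap}
Let $\phi\in H^1_{\rm loc}$ equal $0$ near $-\infty$ and $2\pi Q$ near $+\infty$. Then
\[
E(\phi)\ge8Q+c(Q)\min\{\dist_{L^2}(\phi,\M_Q)^2,1\}.
\]
\end{lemma}

\begin{proof}
Cut $\phi$ at its first visits to $2\pi,\dots,2\pi(Q-1)$, shift each part to start at $0$, and extend it by constants. This gives functions $\phi_j$ of degree one with $\sum\phi_j=\phi$ and $\sum E(\phi_j)=E(\phi)$. Put $h_j=\phi_j'-2\sin(\phi_j/2)$. Bogomolny's identity reads $E(\phi_j)=8+\frac12\|h_j\|_2^2$. We may assume $E(\phi)\le8Q+\frac18$, so that $\|h_j\|_2\le\frac12$.

Translate so that $\phi_j(0)=\pi$, and let $u=\phi_j-m$. Then
\[
u(0)=0,\qquad u'=(-\tanh x+r(x))u+h_j,\qquad|r|\le|u|/4 .
\]
For $x>0$, as long as $|u|\le1$, this gives $|u(x)|\le2\int_0^xe^{-3(x-y)/4}|h_j(y)|dy$. The right side is at most $2\sqrt{2/3}\,\|h_j\|_2<1$, so the bound holds for all $x>0$. The case $x<0$ is symmetric. Young's inequality gives $\|u\|_2\le\frac83\|h_j\|_2$, and we sum over $j$.
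\end{proof}

\subsection{The upper bound}
Let $\eps T\to0$. Since $T\to\infty$, there is $\phi_0$ with the prescribed boundary values and $E(\phi_0)=8Q+o(1)$. Shift the bridge to $\phi_0+\sqrt\eps\beta$ by the Cameron--Martin formula. Use $U''\le1$, and remove the terms linear in $\beta$ by the symmetry $\beta\mapsto-\beta$. This gives
\begin{equation}\label{Zlow}
Z\ge e^{-E(\phi_0)/\eps}\,\E e^{-\frac12\|\beta\|_2^2}=e^{-E(\phi_0)/\eps}\Big(\frac T{\sinh T}\Big)^{1/2}=e^{-(8Q+o(1))/\eps}.
\end{equation}

Fix $\kappa\in(0,1)$ and $\Lambda\ge1/(2\kappa)$. Divide $[0,T]$ into $n$ equal cells and write $\phi=\bar\phi+\sqrt\eps\beta$. Here $\bar\phi$ is the piecewise linear interpolation, and $\beta$ now consists of standard bridges on the cells. Under $\mathbb B$ these bridges are independent of each other and of $\bar\phi$. We can choose $n=O_\Lambda(T)$ so that $\E e^{\Lambda\|\beta\|_2^2}\le2^n$. Since $\sqrt U$ is $2^{-1/2}$-Lipschitz,
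\[
U(\phi)\ge(1-\kappa)U(\bar\phi)-\Lambda\eps\beta^2 .
\]
Also $\|\bar\phi'\|_2^2=(2\pi Q)^2/T+\eps\chi^2_{n-1}$, with a chi-squared variable $\chi^2_{n-1}$. Hence
\[
\E\exp\Big\{\frac{1-\kappa}{2\eps}\|\bar\phi'\|_2^2\Big\}\le\kappa^{-n/2}e^{2\pi^2Q^2/(\eps T)} .
\]
If $\dist_{L^2}(\phi,\M_Q)\ge\delta$, then either $\sqrt\eps\|\beta\|_2\ge\delta/2$ or $\dist_{L^2}(\bar\phi,\M_Q)\ge\delta/2$. We use Markov's inequality in the first case and Lemma \ref{L:gap} in the second:
\[
Z\rho(\dist_{L^2}\ge\delta)\le2^ne^{-\Lambda\delta^2/(4\eps)}+2^n\kappa^{-n/2}e^{2\pi^2Q^2/(\eps T)}e^{-(1-\kappa)(8Q+c\min(\delta^2,1))/\eps}.
\]
Now $\eps n\to0$ and $T\to\infty$. Divide by \eqref{Zlow} and let $\eps\to0$, then $\Lambda\to\infty$, then $\kappa\to0$. This proves \eqref{ld}.

\subsection{The lower bound}
Let $T\gg\ell$. For an interval $I$, let $\Delta_I(u)$ be the squared $L^2(I)$-distance from $u$ to the nondecreasing functions. It is continuous in $u$, homogeneous of degree two, invariant under adding constants, and superadditive in $I$. Moreover $\dist_{L^2}(\phi,\M_Q)^2\ge\Delta_{[T/4,3T/4]}(\phi)$.

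For the Ornstein--Uhlenbeck process $V$, put $c_0=\E\Delta_{[0,1]}(V)>0$. Fix $\kappa>0$. By superadditivity and the ergodic theorem, there is an integer $R$ such that $\Delta_{[0,R]}(V)>c_0R/2$ with probability greater than $1-\kappa$.

Place $\lfloor T/(2R)\rfloor$ disjoint blocks of length $R$ in $[T/4,3T/4]$. Proposition \ref{P:loc} holds for every sequence of windows, and hence uniformly over the blocks. With \eqref{statOU}, it shows that for small $\eps$ each block $I$ satisfies $\Delta_I(\phi)>c_0\eps R/2$ with probability at least $1-\kappa$. By Markov's inequality, at least half of the blocks do so with probability at least $1-2\kappa$. On that event $\dist_{L^2}(\phi,\M_Q)^2\ge c_0\eps T/10$. Since $\kappa$ is arbitrary, the proof is complete.\qed

\end{document}
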